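\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\oF}{\overline F}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\od}{\overline\delta}
\newcommand{\hU}{\widehat U}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Necessary and Sufficient Conditions for Empirical Likelihood with Right Censored Lifetime Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Liang, Shen and Yang proved that an empirical likelihood (EL) ratio built from estimated influence functions has a standard $\chi^2_1$ limit under right censoring. They assumed continuous distributions and a finite weighted second moment. We allow arbitrary distributions and replace the moment assumption by a tail condition that admits infinite asymptotic variance. The condition is necessary and sufficient for the $\chi_1^2$ limit to hold together with the usual noncentral limits under local shifts. It is also necessary and sufficient for the limit to hold with asymptotically uniform EL weights. When the probability that the largest observation is censored tends to zero or to one, the $\chi^2_1$ limit alone is equivalent to the condition. In that case the limit holds exactly when the weighted observation is centered and in the domain of attraction of the normal law.
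\end{abstract}

\noindent{\it AMS subject classifications.} Primary 62G20, 62N01; Secondary 60F05.

\section{Introduction}

A lifetime $Y\ge0$ with distribution function $F$ is censored by an independent variable $C\in[0,\infty]$ with distribution function $G$. The data are $n$ independent copies of $Z=\min(Y,C)$ and $\delta=I[Y\le C]$. Write $H$ for the distribution function of $Z$, and put $\oF=1-F$, $\oG=1-G$, $\oH=1-H$ and $\od=1-\delta$. The parameter $\theta_0$ solves $\E g(Y,\theta)=0$. With $\xi=g(\cdot,\theta_0)$, inference rests on the integral $\mu_n=\int\xi\rd F_n$, where $F_n$ is the Kaplan--Meier (KM) estimator.

He, Liang, Shen and Yang (2016) applied Owen's empirical likelihood (EL) to the estimated influence functions $W_{n1},\dots,W_{nn}$ of $\mu_n$. Their main result, Theorem 4.2 in the arXiv version, is that $l_n=-2\log R(\theta_0)$ has a $\chi_1^2$ limit if $F$ and $G$ are continuous and
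\begin{equation}\label{old}
\int\frac{\xi^2(s)}{\oG(s)}\rd F(s)<\infty .
\end{equation}
This removed the unknown scale factor in the limit of Wang \& Jing (2001). The same moment underlies the central limit theorems for $\mu_n$ of Yang (1994) and of Akritas (2000), who allows atoms; see also Stute (1995). The recent analogue for left truncation by Xiong (2026) also requires a weighted second moment. But \eqref{old} fails in simple designs. For instance, it fails under uniform censoring on $(0,c)$ whenever $|\xi|$ and the density of $F$ are bounded away from zero just below $c$.

For complete data the exact range of validity of Student's statistic is known. Gin\'e, G\"otze \& Mason (1997) proved that it is asymptotically standard normal if and only if the observations are centered and in the domain of attraction of the normal law (DAN). O'Brien (1980) had shown that DAN is equivalent to negligibility of the largest term in the sum of squares. Li, Liu, Shao, Shi \& Xu (2026) extended the characterization to independent arrays. The sufficiency of DAN for uncensored EL follows at once from these results, and Peng (2004) modified EL to handle heavier tails. None of this applies to the $W_{ni}$. They are dependent, and near the largest observation the KM weights are not even consistent.

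Our aim is the corresponding characterization under censoring. Put
\[
U=\frac{\delta\,\xi(Z)}{\oG(Z-)},\qquad Q(x)=P(|U|>x),\qquad
\xi_x(s)=\xi(s)I[\,|\xi(s)|\le x\oG(s-)\,].
\]
Let $\sigma_x^2$ be the usual asymptotic variance of the KM integral of $\xi_x$, given in \eqref{sig} below. The condition that replaces \eqref{old} is
\begin{equation}\tag{A}\label{A}
\E U=0\qquad\text{and}\qquad x^2Q(x)=o(\sigma_x^2)\quad\text{as }x\to\infty .
\end{equation}
Without censoring, the second part is L\'evy's criterion for DAN.

Theorem \ref{main} shows, for all $F$ and $G$, that \eqref{A} implies $l_n\to\chi^2_1$ in distribution. It also shows that \eqref{A} is necessary once the limit is accompanied by either of its two standard companions: noncentral $\chi^2_1$ limits under local shifts, or asymptotically uniform EL weights. Theorem \ref{pure} shows that the limit alone forces \eqref{A} if the probability that the largest observation is censored tends to $0$ or $1$. We have not found this converse in the literature even for uncensored EL. The one case in which we do not obtain it is described in Remark \ref{open}.

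We use the martingale method of Gill (1980) and Akritas (2000), and the variance decomposition of Efron \& Johnstone (1990). A Hardy inequality enters once; such inequalities serve a related purpose in Xiong (2026). Our proof of Theorem \ref{pure} multiplies two transforms of opposite sign, a device that Li et al.\ (2026) use for self-normalized sums.

Section 2 fixes the notation and removes ties. Section 3 gives an orthogonal expansion of the $W_{ni}$ and an approximation of $\mu_n$ that is uniform in $\xi$. The main theorems are in Section 4, and Section 5 compares \eqref{A} with \eqref{old} in specific models. The lemmas are proved in the Appendix.

\section{Preliminaries and Assumptions}

Throughout, $\xi$ is a function with $\E|\xi(Y)|<\infty$ and $P(U\ne0)>0$. Nothing else is assumed. Note that $\E|U|<\infty$ and that $\E U$ is the integral of $\xi$ against $F$ over $\{s:\oG(s-)>0\}$. Thus $\E U=0$ holds at $\theta_0$ exactly when the unobservable part of $F$ contributes nothing to the estimating equation.

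Number the sample in \emph{decreasing} order, $Z_1\ge\dots\ge Z_n$. Among tied values the censored ones come first. Symmetric functions of the sample, such as sums, are unaffected by this numbering. Define
\begin{gather}
\hU_j=\frac{\delta_j\xi(Z_j)}{\prod_{i>j}(1-\od_i/i)},\qquad T_j=\sum_{i\le j}\hU_i,\notag\\
W_{nj}=\hU_j+\frac{\od_jT_j}{j}-\sum_{i\ge j}\frac{\od_iT_i}{i^2}.\label{W}
\end{gather}
Then $\mu_n=T_n/n$. Without ties the product above is $\oG_n(Z_j-)$, where $G_n$ is the KM estimator of $G$, and \eqref{W} is exactly formula (4.4) of He et al. We write $W=(W_{nj})_{j\le n}$, use $\|\cdot\|$ for the Euclidean norm, and put $V_n^2=\sum_j(W_{nj}-\mu_n)^2$. When $\xi$ is replaced by another function $\zeta$, we write $W(\zeta)$, $\mu_n(\zeta)$ and $V_n(\zeta)$.

For an $F$-integrable $\zeta$ that vanishes where $\oG(s-)=0$, let
\begin{equation}\label{sig}
\sigma^2(\zeta)=\int\frac{\{\oF(s)\zeta(s)-\psi(s)\}^2}{\oF(s)\oF(s-)\oG(s-)}\rd F(s),\qquad
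\psi(s)=\int_{(s,\infty)}\zeta\rd F,
\end{equation}
with $0/0=0$. Put $\sigma_x=\sigma(\xi_x)$ and $\sigma_\infty=\sigma(\xi_\infty)$, where $\xi_\infty(s)=\xi(s)I[\oG(s-)>0]$. Also put $\tau_x^2=\E[U^2;|U|\le x]$.

\medskip
\noindent{\bf Removal of ties.} Let $\phi(s)=s+\sum_{t<s}(F\{t\}+G\{t\})$, where braces denote jumps. With independent uniform variables $\eta_1,\eta_2$ on $(0,1)$, set
\[
Y^*=\phi(Y)+F\{Y\}\eta_1,\qquad C^*=\phi(C)+F\{C\}+G\{C\}\eta_2,
\]
with $C^*=\infty$ if $C=\infty$, and define $\xi^*$ by $\xi^*(Y^*)=\xi(Y)$. The variables $Y^*$ and $C^*$ are independent and have no finite atoms. Almost surely $Y^*<C^*$ if and only if $Y\le C$, and $\oG^*(Y^*)=\oG(Y-)$. The new sample is ordered as prescribed above, so $U$ and $W$ are unchanged.

The integral \eqref{sig} is unchanged too. On the interval that replaces an atom $s$ of $F$ its numerator is constant, and $\int\rd F^*/(\oF^*)^2=F\{s\}/\{\oF(s)\oF(s-)\}$. Hence \emph{in all proofs we take $F$ and $G$ continuous}. Then $\oH(Z)$ is uniform on $(0,1)$.

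\medskip
\noindent{\bf Martingales.} Let $r(t)=\#\{j:Z_j\ge t\}$. Let $N$ and $N^0$ count the uncensored and the censored observations, and let $\Lambda=-\log\oF$ and $\Lambda^0=-\log\oG$. Then $M=N-\int r\rd\Lambda$ and $M^0=N^0-\int r\rd\Lambda^0$ are orthogonal martingales. For predictable $\varphi$ we have
\[
\E\Big(\int\varphi\rd M\Big)^2=\E\int\varphi^2r\rd\Lambda=\E\int\varphi^2\rd N
\]
when the right side is finite, and likewise for $M^0$ (Gill, 1980). Integrals involving these processes extend over $[0,Z_1]$ unless limits are shown.

For $\zeta$ as in \eqref{sig}, define on $\{\oH>0\}$
\[
a=\psi/\oH,\qquad A=\zeta/\oG-a .
\]
Then $\sigma^2(\zeta)=\E[\delta A^2(Z)]$ and
\begin{equation}\label{ode}
\rd a=-A\rd\Lambda+a\rd\Lambda^0,\qquad \rd(\oG a)=-\oG A\rd\Lambda .
\end{equation}
If $|\zeta|\le x\oG$, then $|a|\le x$ and $|A|\le2x$. Integrating the first equation in \eqref{ode} from $0$ to each $Z_j$ gives
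\begin{equation}\label{doob}
\sum_j\frac{\delta_j\zeta(Z_j)}{\oG(Z_j)}=n\int\zeta\rd F+\int A\rd M-\int a\rd M^0 .
\end{equation}
Taking variances with $n=1$, we obtain, for $|\zeta|\le x\oG$,
\begin{equation}\label{var}
\mathrm{Var}\Big(\frac{\delta\zeta(Z)}{\oG(Z)}\Big)=\sigma^2(\zeta)+\E[\od\,a^2(Z)].
\end{equation}
Since $\sigma(\cdot)$ is a seminorm, it follows that
\begin{equation}\label{tri}
\sigma_x\le\tau_x,\qquad |\sigma_z-\sigma_x|^2\le\E[U^2;x<|U|\le z]\quad(x<z<\infty).
\end{equation}

\begin{lem}\label{reg}
Suppose $\E U=0$.
\begin{enumerate}
\item[(1)] $\liminf_{x\to\infty}\sigma_x\ge\sigma_\infty>0$.
\item[(2)] Under \eqref{A}, as $x\to\infty$, we have $\sigma_{tx}/\sigma_x\to1$ uniformly for $t$ in compact subsets of $(0,\infty)$. Also $x\E[|U|;|U|>x]=o(\sigma_x^2)$ and $\sigma_x\to\sigma_\infty$. There are constants $B_n\to\infty$ with $B_n^2\sim n\sigma^2_{B_n}$.
\item[(3)] If \eqref{A} fails, there is a sequence of values $x\to\infty$ along which $\sigma_x^2=O(x^2Q(x))$ and $Q(x/t)\le2t^3Q(x)$ for all $t\ge1$.
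\end{enumerate}
\end{lem}

\section{Influence Functions of $\mu_n$}

We begin with the algebra of \eqref{W}. For $2\le j\le n$ let $e_j$ be the Helmert vector with coordinates $e_j(i)=I[i=j]-I[i\le j]/j$. Put
\[
u_j=\hU_j-\frac{T_{j-1}}{j-1},\qquad
c_j=\begin{cases}u_j,&\delta_j=1,\\ u_j/j,&\delta_j=0,\end{cases}
\]
and let $c^*=\max_j|c_j|$ and $\omega_n=c^*+\sum_j|c_j|/j$.

\begin{lem}\label{helm}
We have $W=\mu_n\mathbf 1+\sum_{j\ge2}c_je_j$, and the following hold.
\begin{enumerate}
\item[(1)] $\sum_jW_{nj}=n\mu_n$, $V_n^2=\sum_{j\ge2}(1-1/j)c_j^2$ and $V_n\le\|W\|\le\|\hU\|$. Moreover $\|W-\hU\|^2\le\sum_j\od_j(T_j/j)^2$.
\item[(2)] $c^*\le2\max_j|\hU_j|$, and for every integer $k\ge1$,
\[
c^*/2\le\max_j|W_{nj}-\mu_n|\le\omega_n\le(1+\log k)c^*+(2/k)^{1/2}V_n .
\]
\item[(3)] $\max_j|\hU_j|\le|\hU_1|+\omega_n$, and $|\hU_j-\hU_1|\le2jc^*$ for all $j$.
\end{enumerate}
\end{lem}

The error in the KM weights is measured by the predictable process $\rho(t)=\oG(t)/\oG_n(t-)$, $t\le Z_1$. Indeed $\hU_j=\rho(Z_j)U_j$. Let
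\[
\rho^*=\sup_{t\le Z_1}\max\{\rho(t),1/\rho(t)\},\qquad \vv_k=\sup\{|\rho(t)-1|:r(t)\ge k\}.
\]

\begin{lem}\label{rho}
For all $n$ and $k\ge1$,
\[
\E\sup_{t:\,r(t)\ge k}\log^2\rho(t)\le12\sum_{j=k}^nP(\delta_j=0)/j^2 .
\]
Hence $\rho^*=O_p(1)$ and $\vv_k=O_p(k^{-1/2})$, uniformly in $n$ and $k$. For each fixed $F$-integrable $\zeta$, we have $\mu_n(\zeta)\to\E[\delta\zeta(Z)/\oG(Z)]$ in probability and $\|W(\zeta)\|=o_p(n)$.
\end{lem}

In the next theorem the errors are expressed through $\sigma(\zeta)$ and not through the second moment in \eqref{old}, which can be of larger order.

\begin{thm}\label{approx}
Let $|\zeta|\le x\oG$, and put $s=\sqrt n\,\sigma(\zeta)$ and $\Delta=x+(xs)^{1/2}$. Then, uniformly in $n$, $x$ and $\zeta$,
\[
n\mu_n(\zeta)=n\int\zeta\rd F+\int A\rd M+O_p(\Delta),\qquad V_n(\zeta)=s+O_p(\Delta).
\]
\end{thm}

\begin{proof}
All sample quantities in this proof refer to $\zeta$. We have $n\oF_n(t-)=r(t)/\oG_n(t-)$ and $n\rd F_n=\rd N/\oG_n(\cdot-)$. Together with \eqref{ode}, this gives on $[0,Z_1]$
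\[
\rd(n\oF_n\oG a)=-\rho a\rd N-\rho Ar\rd\Lambda=-\rho\,(\zeta/\oG)\rd N+\rho A\rd M .
\]
At $Z_1$ the function $n\oF_n\oG a$ has the value $\beta=\od_1\rho(Z_1)a(Z_1)$, and $|\beta|\le\rho^*x$. Integration over $(0,Z_1]$ and over $(Z_j,Z_1]$ yields
\begin{align}
n\mu_n&=n\int\zeta\rd F+\int\rho A\rd M-\beta,\label{id1}\\
T_{j-1}&=(j-\delta_j)\rho(Z_j)a(Z_j)+X_j-\beta,\qquad X_j=\int I[r<j]\rho A\rd M .\label{id2}
\end{align}

Take $k=\lceil s/x\rceil+1$, so that $kx^2+s^2/k\le2\Delta^2$. Let $\rd\Pi$ be either $\rd N$ or $r\rd\Lambda$. Then $\E\int I[r<k]\rd\Pi\le k$ and $\E\int A^2\rd\Pi=s^2$. By Lemma \ref{rho},
\begin{equation}\label{qv}
\int(\rho-1)^2A^2\rd\Pi\le4\rho^{*2}x^2\int I[r<k]\rd\Pi+\vv_k^2\int A^2\rd\Pi=O_p(\Delta^2).
\end{equation}
Lenglart's inequality gives $\int(\rho-1)A\rd M=O_p(\Delta)$. The first assertion now follows from \eqref{id1}.

For the second, put $D_j=\delta_jA(Z_j)$. Then
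\begin{equation}\label{Dj}
\E\sum_jD_j^2/j\le4kx^2+s^2/k\le8\Delta^2 .
\end{equation}
Let $\widetilde X_j$ be $X_j$ with $\rho$ replaced by $\min(\rho,K)$, for a constant $K$. The two agree for all $j$ on $\{\rho^*\le K\}$. Since $\sum_{j>r}(j-1)^{-2}\le2/r$,
\[
\E\sum_{j\ge2}\frac{\widetilde X_j^2}{(j-1)^2}\le2K^2\,\E\int\frac{A^2}{r}\rd N\le16K^2\Delta^2 .
\]
Thus $\sum_{j\ge2}X_j^2/(j-1)^2=O_p(\Delta^2)$.

If $\delta_j=1$, then \eqref{id2} gives
\[
c_j-D_j=\{\rho(Z_j)-1\}D_j-\frac{X_j-\beta}{j-1}.
\]
If $\delta_j=0$, then $D_j=0$ and $|c_j|\le\rho^*x/j$. With \eqref{qv} we conclude that $\sum_{j\ge2}(c_j-D_j)^2=O_p(\Delta^2)$. By Lemma \ref{helm}(1) and \eqref{Dj}, $V_n=\|D\|+O_p(\Delta)$. Finally, $\|D\|^2$ has mean $s^2$ and variance at most $4x^2s^2$, so $\|D\|=s+O_p(x)$.
\end{proof}

\section{Empirical Likelihood Ratios and Confidence Intervals}

The EL ratio of He et al.\ is
\[
R(\theta_0)=\sup\Big\{\prod_jnp_j:\ p_j\ge0,\ \sum_jp_j=1,\ \sum_jp_jW_{nj}=0\Big\},
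\]
with $\sup\emptyset=0$. Put $l_n=-2\log R(\theta_0)$, and let $\hat p_j$ be the maximizing weights when $l_n<\infty$. The confidence set of level $1-\alpha$ covers $\theta_0$ when $l_n\le c_{1-\alpha}$, the $(1-\alpha)$th quantile of $\chi_1^2$.

Let $l_n(t)$ be the same statistic computed from $\xi-t$. For $g(y,\theta)=g_0(y)-\theta$ this is $-2\log R(\theta_0+t)$. Put $\gamma=P(\oG(Y-)>0)$, which is positive. By ``$=o_p(V_n)$'' we mean ``smaller in absolute value than $\vv V_n$ with probability tending to one, for every $\vv>0$''. Arrows $\Rightarrow$ denote convergence in distribution.

\begin{thm}\label{main}
For arbitrary $F$ and $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{A} holds.
\item[(b)] $\E U=0$ and $\max_j|W_{nj}-\mu_n|=o_p(V_n)$.
\item[(c)] $l_n\Rightarrow\chi^2_1$ and $\max_j|n\hat p_j-1|\to0$ in probability.
\item[(d)] There are constants $b_n>0$ such that $l_n(hb_n)\Rightarrow\chi^2_1(h^2)$ for every real $h$, where $h^2$ is the noncentrality.
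\end{enumerate}
When they hold, $n\mu_n/B_n\Rightarrow N(0,1)$ and $V_n/B_n\to1$ in probability, with $B_n$ as in Lemma \ref{reg}. One may take $b_n=B_n/(n\gamma)$.
\end{thm}

The statistic does not involve $B_n$, so the confidence set adapts to the unknown rate. Lemma \ref{reg} makes \eqref{A} explicit in the two main situations.

\begin{cor}\label{cor}
Suppose $\E U=0$. If $\sigma_\infty<\infty$, then (a)--(d) hold if and only if $x^2Q(x)\to0$, and then $B_n\sim\sigma_\infty\sqrt n$. If $\sigma_\infty=\infty$, they hold whenever $x^2Q(x)$ is bounded.
\end{cor}

Condition \eqref{old} at $\theta_0$ implies $\E U=0$, $\E U^2<\infty$ and hence $x^2Q(x)\to0$. So the theorem of He et al.\ is included.

For the converse from the $\chi^2_1$ limit alone, recall that the index $1$ refers to the largest observation, and consider the assumption
\begin{equation}\tag{B}\label{B}
P(\delta_1=0)\to0\qquad\text{or}\qquad P(U_1\ne0)\to0\qquad(n\to\infty).
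\end{equation}
The first alternative holds if $\oG(b_F-)>0$, where $b_F$ is the upper endpoint of $F$. The second holds if the largest observation is censored with probability tending to one, or if $\xi$ vanishes beyond a point where $\oH>0$.

\begin{thm}\label{pure}
Under \eqref{B}, statements (a)--(d) are also equivalent to each of the following.
\begin{enumerate}
\item[(e)] $l_n\Rightarrow\chi^2_1$.
\item[(f)] $\liminf_nP(l_n\le c_{1-\alpha})\ge1-\alpha$ for every $\alpha\in(0,1)$.
\item[(g)] $\E U=0$ and $U$ is in DAN, that is, $x^2Q(x)=o(\tau_x^2)$.
\end{enumerate}
\end{thm}

Thus, under \eqref{B}, failure of (g) means undercoverage at some level along a subsequence.

The proofs use two more lemmas. For $w\in\mathbb R^n$ let $f_w(\la)=\sum_j\log(1+\la w_j)$, taken as $-\infty$ unless all $1+\la w_j>0$. Let $\ell(w)=2\sup_\la f_w(\la)$. By Lagrange duality (Owen, 2001), $l_n=\ell(W)$ and $n\hat p_j=1/(1+\hat\la W_{nj})$, where $\hat\la$ is the maximizer. The function $\ell$ is invariant under rescaling of $w$.

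\begin{lem}\label{el}
\begin{enumerate}
\item[(1)] $|\sum_jw_j|\le\{\ell(w)+1\}\|w\|$. In particular, $l_n\to\infty$ in probability if $\E U\ne0$.
\item[(2)] If $0<\eta<1$, $d\in\mathbb R^n$ and $|\la|\|d\|\le\eta/2$, then
\[
f_{w+d}(\la)\le\frac{\ell(w)}{2(1-\eta)}+\la\sum_jd_j+\frac{\la^2\|d\|^2}{\eta}.
\]
\item[(3)] Suppose random vectors $w$ satisfy $\sum_jw_j=O_p(1)$, $\|w\|=1+o_p(1)$ and $\max_j|w_j|=o_p(1)$. Then $\ell(w)=(\sum_jw_j)^2+o_p(1)$, and the maximizer of $f_w$ is $O_p(1)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{close}
Suppose \eqref{B} holds and $\E U^2=\infty$. Then $\sigma_x\sim\tau_x$ as $x\to\infty$. Let $n,x\to\infty$ with $n\tau_x^2=O(x^2)$, and let $U'$ be the vector with coordinates $U_jI[|U_j|\le x]$. Then
\[
\|W(\xi_x)-U'\|=o_p(x),\qquad\sum_j\{W_{nj}(\xi_x)-U_j'\}=o_p(x).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We first record the effect of a shift. For any $b_n>0$, the vectors for $\xi$ and for $\xi-hb_n$, divided by $n\gamma b_n$, are
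\begin{equation}\label{shift}
w=\frac{W}{n\gamma b_n}\qquad\text{and}\qquad w+d,\quad d=-\frac{hW(1)}{n\gamma}.
\end{equation}
By Lemma \ref{rho}, $\sum_jd_j\to-h$ and $\|d\|\to0$ in probability.

\medskip
\emph{(a) implies (c) and (d).} Fix $\vv>0$ and put $x=\vv B_n$. Lemma \ref{reg}(2) gives
\begin{equation}\label{trunc}
n\sigma_x^2\sim B_n^2,\qquad nQ(x)\to0,\qquad n\E[|U|;|U|>x]=o(B_n).
\end{equation}
By a diagonal argument, \eqref{trunc} also holds for some sequence $x=x_n=o(B_n)$. For this sequence $W=W(\xi_x)$ with probability tending to one. Since $\E U=0$, we also have $n\int\xi_x\rd F=o(B_n)$.

Apply Theorem \ref{approx} to $\zeta=\xi_x$. Here $s\sim B_n$ and $\Delta=o(B_n)$. The integral $\int A\rd M$ is a sum of $n$ independent centered variables of variance $\sigma_x^2$. By the Burkholder--Davis--Gundy inequality, each has fourth moment at most a constant times $\E[\delta A^4(Z)]\le4x^2\sigma_x^2$. As $x/s\to0$, Lyapunov's condition holds. Hence $n\mu_n/B_n\Rightarrow N(0,1)$ and $V_n/B_n\to1$ in probability.

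With probability tending to one, $c^*\le2\rho^*x$. Lemma \ref{helm}(2), with $n\to\infty$ and then $k\to\infty$, gives $\max_j|W_{nj}|=o_p(B_n)$. Also $\|W\|^2=V_n^2+n\mu_n^2=B_n^2\{1+o_p(1)\}$. Now take $b_n=B_n/(n\gamma)$ in \eqref{shift}. Lemma \ref{el}(3), applied to $w$ and to $w+d$, yields (c) and (d).

\medskip
\emph{(c) implies (b).} Put $z_j=\hat\la W_{nj}$. Then $\max_j|z_j|=o_p(1)$ and $\sum_jz_j/(1+z_j)=0$. Therefore
\[
l_n=2\sum_j\Big\{\log(1+z_j)-\frac{z_j}{1+z_j}\Big\}=\{1+o_p(1)\}\hat\la^2\|W\|^2 .
\]
Since $\chi_1^2$ has no atom at zero, it follows that
\begin{equation}\label{neg}
\max_j|W_{nj}|=o_p(\|W\|).
\end{equation}
As $l_n$ is tight, Lemma \ref{el}(1) gives $\E U=0$ and $n\mu_n^2=O_p(\|W\|^2/n)$. So $V_n/\|W\|\to1$ in probability, and (b) follows from \eqref{neg}.

\medskip
\emph{(d) implies (b).} Again $l_n$ is tight, so it suffices to prove \eqref{neg}. Use \eqref{shift}. For $h=1$, Lemma \ref{el}(1) gives
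\[
\Big|\sum_jd_j\Big|\le\{\ell(w)+1\}\|w\|+\{\ell(w+d)+1\}(\|w\|+\|d\|).
\]
Hence $1/\|w\|=O_p(1)$. It remains to show that $\max_j|w_j|=o_p(1)$.

Suppose that $P(\max_jw_j>2\vv)\ge\vv$ along a subsequence, and fix $h>0$. By Lemma \ref{el}(2) with $\eta=1/2$,
\[
f_{w+d}(\la)\le\ell(w)-\la h+o_p(1),
\]
uniformly for bounded $\la$. With probability tending to one the right side is negative at $\la_0=\{\ell(w)+1\}/h$. By concavity, $f_{w+d}$ is then negative on $[\la_0,\infty)$. On the event $\{\max_jw_j>2\vv,\ \|d\|<\vv\}$ we have $f_{w+d}(\la)=-\infty$ for $\la\le-1/\vv$. Thus
\[
\ell(w+d)\le2\ell(w)+2h/\vv+1
\]
with probability at least $\vv-o(1)$. This is impossible for large $h$, because $\ell(w)\Rightarrow\chi_1^2$ and $\ell(w+d)\Rightarrow\chi_1^2(h^2)$. Negative coordinates are excluded in the same way, with $h<0$.

\medskip
\emph{(b) implies (a).} Suppose that (b) holds and \eqref{A} fails. Let $x\to\infty$ along the sequence of Lemma \ref{reg}(3), and let $n=\lceil1/Q(x)\rceil$. Then $\sqrt n\,\sigma_x=O(x)$, so $V_n(\xi_x)=O_p(x)$ by Theorem \ref{approx}.

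The count $\nu=\#\{j:|U_j|>x\}$ is asymptotically Poisson with mean one. Put $\hU^*=\max_j|\hU_j|$. Since $V_n(\cdot)$ is a seminorm, Lemma \ref{helm}(1) gives
\[
V_n\le V_n(\xi_x)+\sqrt\nu\,\hU^* .
\]
On $\{\nu\ge1\}$ we have $\hU^*\ge x/\rho^*$, and hence $V_n\le O_p(1)\hU^*$.

By (b) and Lemma \ref{helm}(2), both $c^*$ and $\omega_n$ are $o_p(V_n)$. Fix an integer $J$. By Lemma \ref{helm}(3), on $\{\nu\ge1\}$ and outside an event of vanishing probability,
\[
\min_{j\le J}|\hU_j|\ge\hU^*-\omega_n-2Jc^*>\hU^*/2 .
\]
On that event $|U_j|>x/(2\rho^{*2})$ for all $j\le J$.

Choose $K\ge1$, independently of $J$, with $P(\rho^*>K)\le0.1$ for all $n$. Since $1-e^{-1}-0.1>1/2$, eventually at least $J$ observations satisfy $|U_j|>x/(2K^2)$ with probability at least $1/2$. But the expected number of such observations is
\[
nQ(x/(2K^2))\le16K^6nQ(x)\le32K^6 .
\]
Taking $J>64K^6$ gives a contradiction.
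\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
By Theorem \ref{main}, (a) implies (e), and (e) clearly implies (f). Statement (g) implies (a), by Lemma \ref{reg}(1) if $\E U^2<\infty$ and by Lemma \ref{close} otherwise.

Assume (f). Then $l_n$ is tight, so $\E U=0$. Moreover,
\begin{equation}\label{tail}
\limsup_nP(l_n>2v)\le P(\chi_1^2>2v)\le e^{-v},\qquad v>0 .
\end{equation}
Suppose that $U$ is not in DAN. Then $\E U^2=\infty$, and $z^2Q(z)\ge c\tau_z^2$ for some $c>0$ along a sequence $z\to\infty$.

\medskip
\emph{Step 1: choice of scale.} For each such $z$, let $\pi_i=P(2^{i-1}z<|U|\le2^iz)$, $i\ge1$. Since $\E|U|<\infty$, the sequence $2^i\pi_i$ attains a positive maximum, say at $i=k$. Put $x=2^kz$, $\pi=\pi_k$ and $n=\lceil1/\pi\rceil$. From $\pi_i\le2^{k-i}\pi$ we get
\[
Q(x)\le\pi,\qquad Q(z)\le2^k\pi,\qquad\tau_x^2\le\tau_z^2+2x^2\pi\le(c^{-1}+2)x^2\pi .
\]
All limits below are along this sequence, and Lemma \ref{close} applies to it.

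Let $S=UI[|U|\le x]/x$, with sample values $S_j=U_j'/x$. Then $nP(|S|>1/2)=n\pi\to1$. The event $\mathcal E=\{\max_j|U_j|\le x\}$ has probability at least $e^{-1}-o(1)$, and $W=W(\xi_x)$ on $\mathcal E$.

The sequence $n\E S^2$ is bounded. So $\sum_jS_j=n\E S+O_p(1)$ and $\sum_jS_j^2=O_p(1)$. By Lemmas \ref{close} and \ref{el}(1), tightness of $l_n$ forces $n\E S$ to be bounded as well. Fix $K$ with $n|\E S|\le K$ and $n\E S^2\le K$.

\medskip
\emph{Step 2: an upper bound.} For fixed $\la$ with $|\la|>2$, put
\[
\Pi_\la=\prod_j(1+\la S_j)^+\,I[|U_j|\le x].
\]
It vanishes off $\mathcal E$. On $\mathcal E$, Lemmas \ref{close} and \ref{el}(2) give
\[
\log\Pi_\la\le\frac{l_n}{2(1-\eta)}+o_p(1)
\]
for every $\eta\in(0,1)$. By \eqref{tail}, $\limsup P(\Pi_\la>e^v)\le e^{-v}$ for all $v>0$. With $u=3K\la^2$ we also have $\E\Pi_\la^2\le\{\E(1+\la S)^2\}^n\le e^u$. Therefore
\[
\E\Pi_\la\le\E\min(\Pi_\la,e^u)+e^{-u}\E\Pi_\la^2\le2+\int_0^ue^vP(\Pi_\la>e^v)\rd v .
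\]
By the reverse Fatou lemma,
\begin{equation}\label{up}
\limsup\E\Pi_\la\le2+3K\la^2 .
\end{equation}

\emph{Step 3: a lower bound.} Write $y^-=\max(-y,0)$. By independence,
\[
\E\Pi_\la=\{1-Q(x)+\la\E S+\E(1+\la S)^-\}^n .
\]
The last three terms in the braces are $O(1/n)$, since $(1+\la S)^-\le\la^2S^2$. In the product of the expectations for $\la$ and $-\la$, the terms in $\E S$ cancel. For $\la>2$ this gives
\[
\log(\E\Pi_\la\,\E\Pi_{-\la})=-2nQ(x)+n\E(\la|S|-1)^++o(1)\ge\la/2-3+o(1).
\]
Together with \eqref{up}, we obtain $e^{\la/2-3}\le(2+3K\la^2)^2$ for all $\la>2$, which is false. Hence (f) implies (g).
\end{proof}

\begin{rem}\label{open}
If \eqref{B} fails, Theorem \ref{main} still shows that (b), (c) and (d) cannot hold without \eqref{A}. We have not proved that the single statement $l_n\Rightarrow\chi_1^2$ implies \eqref{A} in that case. A counterexample would need EL weights that are not asymptotically uniform, and it would violate (d) for every choice of $b_n$.
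\end{rem}

\section{Comparison in Specific Models}

In each example $\xi=g(\cdot,\theta_0)$ and $\E U=0$.

\medskip
\noindent{\bf 1. Limited follow-up.} Let $\oG(s)=(1-s/c)^\kappa$ on $[0,c]$, with $\kappa>0$. Let $F$ have a continuous positive density near $c$. Take $g(s,\theta)=(s-\theta)I[s\le c]$, so that $\theta_0=\E(Y\mid Y\le c)$. Then $Q(x)$ is asymptotic to a constant times $x^{-1-1/\kappa}$, and the second alternative of \eqref{B} holds.

Condition \eqref{old} requires $\kappa<1$. By Theorem \ref{pure}, $l_n\Rightarrow\chi_1^2$ if and only if $\kappa\le1$. The added case $\kappa=1$ is uniform censoring, which arises from a constant rate of entry into a study. There $B_n$ is of order $(n\log n)^{1/2}$.

\medskip
\noindent{\bf 2. Finite variance without \eqref{old}.} Let $\oF(s)=e^{-s}$, $\oG(s)=(1+s)e^{-s}$ and $g(s,\theta)=I[s>t_0]-\theta$. The integral in \eqref{old} diverges like $\int\rd s/(1+s)$. However, $\sigma_\infty<\infty$ and $x^2Q(x)=O(1/\log x)$. So the EL intervals for the survival probability $\oF(t_0)$ are valid, at the usual rate.

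\medskip
\noindent{\bf 3. Pareto tails.} Let $\oF(s)=s^{-\alpha_1}$ and $\oG(s)=s^{-\alpha_2}$ for $s\ge1$, with $\alpha_1>1$ and $\alpha_2>0$. Let $\theta_0=\E Y$. Then $Q(x)$ is of order $x^{-(\alpha_1+\alpha_2)/(1+\alpha_2)}$, and \eqref{old} means $\alpha_1>\alpha_2+2$. At $\alpha_1=\alpha_2+2$ we have $\sigma_\infty=\infty$, so Corollary \ref{cor} applies. For smaller $\alpha_1$, $U$ is not in DAN, and \eqref{A} fails by \eqref{tri}. Hence (a)--(d) hold exactly when $\alpha_1\ge\alpha_2+2$.

\medskip
\noindent{\bf 4. Finite variance is not enough.} Let $Y$ and $C$ be uniform on $(0,1)$ and $\theta_0=\E Y$. Then $\sigma_\infty^2=1/8$, but $x^2Q(x)\to1/8$. By Corollary \ref{cor}, all of (a)--(d) fail. So one cannot simply replace \eqref{old} by finiteness of the asymptotic variance.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
Write $a_x,A_x$ for the functions $a,A$ belonging to $\xi_x$, $x\le\infty$.

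(1) Since $A_x\to A_\infty$ pointwise, Fatou's lemma gives the first inequality. If $\sigma_\infty=0$, then $\oG a_\infty$ is constant on $\{\oH>0\}$ by \eqref{ode}. The constant is $a_\infty(0)=\E U=0$. Then $U=\delta(A_\infty+a_\infty)(Z)=0$ almost surely, which was excluded.

(2) By \eqref{tri}, $|\sigma_{tx}-\sigma_x|\le2xQ(x)^{1/2}=o(\sigma_x)$ uniformly in $1\le t\le2$. This gives the first claim. It also gives $\sigma^2_{2^kx}\le(3/2)^k\sigma_x^2$ for large $x$ and all $k\ge0$. Put $e(x)=\E[|U|;|U|>x]$. Then
\[
xe(x)\le\sum_{k\ge0}2^{k+1}x^2Q(2^kx)=o(1)\sum_{k\ge0}2^{-k}\sigma^2_{2^kx}=o(\sigma_x^2).
\]

By (1), the convergence $\sigma_x\to\sigma_\infty$ needs proof only if $\sigma_\infty<\infty$ and $e(x)>0$. Put $v=e(x)/x$ and split $\sigma_x^2=\E[\delta A_x^2(Z)]$ over three events. On $\{|U|>x\}$ we have $|A_x(Z)|\le x$. On $\{\oH(Z)\le v\}$ we have $|A_x(Z)|\le2x$. Elsewhere $\delta|A_x-A_\infty|(Z)\le e(x)/\oH(Z)$. Minkowski's inequality gives
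\[
\sigma_x\le\sigma_\infty+xQ(x)^{1/2}+2x\sqrt v+e(x)/\sqrt v=\sigma_\infty+o(\sigma_x).
\]

Finally, choose $x_0$ with $\inf_{x\ge x_0}\sigma_x>0$, and let $B_n=\inf\{x\ge x_0:n\sigma_x^2\le x^2\}$. This is finite because $\sigma_x^2\le x\E|U|$, and it tends to infinity. For large $n$ the defining inequality fails just to the left of $B_n$, and it holds at points arbitrarily close to $B_n$. The first claim then gives $n\sigma_{B_n}^2\sim B_n^2$.

(3) There are $c>0$ and a sequence $z\to\infty$ with $z^2Q(z)\ge c\sigma_z^2$. Put $q(t)=t^3Q(t)$, and choose $x\le z$ with $2q(x)\ge\sup_{t\le z}q(t)$. By (1), $q(z)\to\infty$, so $x\to\infty$. The bound on $Q(x/t)$ is immediate. Moreover,
\begin{gather*}
\sigma_z^2\le\frac{q(z)}{cz}\le\frac2c\,x^2Q(x),\\
\E[U^2;x<|U|\le z]\le x^2Q(x)+\int_x^z2tQ(t)\rd t\le5x^2Q(x).
\end{gather*}
Now \eqref{tri} gives $\sigma_x^2=O(x^2Q(x))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{helm}]
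The vectors $\mathbf 1,e_2,\dots,e_n$ are orthogonal, and $\|e_j\|^2=1-1/j$. The coefficient of $e_j$ in a vector is its $j$th coordinate minus the average of the preceding ones. Thus $\hU=\mu_n\mathbf 1+\sum_{j\ge2}u_je_j$. By \eqref{W}, $W=\hU+\sum_{j\ge2}\od_j(T_j/j)e_j$. If $\delta_j=0$, then $u_j=-T_j/(j-1)$ and $u_j+T_j/j=u_j/j$. This proves the expansion, part (1), and the two upper bounds on $c^*$ in (2).

Next, $W_{nj}-\mu_n=c_j-\sum_{i\ge j}c_i/i$, with $c_1=0$, and this is at most $\omega_n$ in absolute value. To bound $\omega_n$, split its sum at $k$ and use the Cauchy--Schwarz inequality for $j>k$.

For (3), put $t_j=T_j/j$, so that $t_j=t_{j-1}+u_j/j$. If $\delta_j=0$, then $|t_j|\le|t_{j-1}|$ and $\hU_j=0$. If $\delta_j=1$, then $|t_j|\le|t_{j-1}|+|c_j|/j$ and $|\hU_j|\le|t_{j-1}|+|c_j|$. This gives the first bound. The second follows from $\hU_j-\hU_1=u_j+\sum_{2\le i<j}u_i/i$ and $|u_i|\le ic^*$.
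\end{proof}

\begin{proof}[Proof of Lemma \ref{rho}]
For $t\le Z_1$,
\[
\log\rho(t)=\int_{[0,t)}\frac{\rd M^0}{r}-\int_{[0,t)}\Big\{\frac1r+\log\Big(1-\frac1r\Big)\Big\}\rd N^0 .
\]
At the jumps involved $r\ge2$, so the expression in braces is at most $r^{-2}$ in absolute value. Put $\Sigma=\sum_{j\ge k}\od_j/j^2$, so that $\Sigma\le2$. On $\{t:r(t)\ge k\}$, the supremum of the squared first integral has mean at most $4\E\Sigma$, by Doob's inequality. The square of the second integral is at most $\Sigma^2\le2\Sigma$. This proves the inequality. The bounds on $\rho^*$ and $\vv_k$ follow, because $|\rho-1|\le\rho^*|\log\rho|$.

For the last assertions, let $U_j$ refer to $\zeta$. Integrability gives $\sum_j|U_j|=O_p(n)$ and $\max_j|U_j|=o_p(n)$. Hence $\|W\|\le\rho^*(\sum_jU_j^2)^{1/2}=o_p(n)$. Also
\[
\Big|n\mu_n-\sum_jU_j\Big|\le\vv_k\sum_j|U_j|+k\rho^*\max_j|U_j| .
\]
Divide by $n$, and let $n\to\infty$ and then $k\to\infty$.
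\end{proof}

\begin{proof}[Proof of Lemma \ref{el}]
We use $\log(1+y)\ge y-y^2$ for $|y|\le1/2$. For (1), take $\la=\pm1/(2\|w\|)$. The statement about $l_n$ then follows from Lemma \ref{rho}.

For (2), put $\la'=(1-\eta)\la/\eta$ and apply concavity of the logarithm to
\[
1+(1-\eta)\la w_j=(1-\eta)\{1+\la(w_j+d_j)\}+\eta(1-\la'd_j).
\]
This gives $\ell(w)/2\ge(1-\eta)f_{w+d}(\la)-\eta\la'\sum_jd_j-\eta\la'^2\|d\|^2$, which implies (2).

For (3), Taylor's formula gives $f_w(\la)=\la\sum_jw_j-\la^2/2+o_p(1)$, uniformly for bounded $\la$. By concavity the maximizer is $O_p(1)$, and the expansion of $\ell(w)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{close}]
Call the two alternatives of \eqref{B} case I and case II. Let
\[
q(v)=P(\delta=0\mid\oH(Z)=v),\qquad p(v)=P(U\ne0\mid\oH(Z)=v).
\]
We have
\[
P(\delta_1=0)=n\int_0^1q(v)(1-v)^{n-1}\rd v\ge e^{-1}n\int_0^{1/n}q .
\]
So in case I, $\int_0^vq=o(v)$ as $v\to0$. Since $n\oH(Z_j)=O_p(1)$, it follows that $P(\delta_j=0)\to0$ for each fixed $j$. Lemma \ref{rho} then gives $\vv_1=o_p(1)$. In case II the same argument gives $\int_0^vp=o(v)$ and $P(U_j\ne0)\to0$ for each fixed $j$.

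Let $a$ and $A$ belong to $\xi_x$. As a function of $v=\oH(t)$, we have $a=v^{-1}\int_0^v\varphi p$, where $\varphi(v)$ is the conditional mean of $UI[|U|\le x]$ given $\oH(Z)=v$ and $U\ne0$. By Jensen's inequality, $\int\varphi^2p\le\tau_x^2$. The weighted Hardy inequality (Muckenhoupt, 1972, Theorem 1, with exponent $2$) states that
\begin{gather*}
\int_0^{v_0}\Big(\int_0^v\varphi p\Big)^2\frac{q(v)}{v^2}\rd v\le4\kappa(v_0)\int_0^{v_0}\varphi^2p,\\
\kappa(v_0)=\sup_{0<z<v_0}\Big(\int_0^zp\Big)\Big(\int_z^{v_0}\frac{q(v)}{v^2}\rd v\Big).
\end{gather*}
In both cases $\kappa(v_0)\to0$ as $v_0\to0$. In case II this holds because the second factor is at most $1/z$. In case I, if $\int_0^vq\le\vv v$ for $v\le2v_0$, a dyadic decomposition bounds the second factor by $4\vv/z$, while the first is at most $z$.

For $v>v_0$ we have $|a|\le\E|U|/v_0$. Since $\tau_x\to\infty$, we conclude that
\begin{equation}\label{small}
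\E[\od\,a^2(Z)]=o(\tau_x^2).
\end{equation}
With \eqref{var}, this gives $\sigma_x\sim\tau_x$.

Now let $n\tau_x^2=O(x^2)$, and use the notation of the proof of Theorem \ref{approx} with $\zeta=\xi_x$. Then $s=O(x)$ and $\|U'\|=O_p(x)$. In each estimate below we let $n\to\infty$ and then $k\to\infty$.

In case I, $\|\hU-U'\|\le\vv_1\|U'\|$. In case II, $\|\hU-U'\|\le\vv_k\|U'\|$ with probability tending to one. So $\|\hU-U'\|=o_p(x)$.

In both cases $\od_jT_j=0$ for all $j\le k$ with probability tending to one. On that event, Lemma \ref{helm}(1) and \eqref{id2} give
\[
\|W-\hU\|^2\le2\rho^{*2}\sum_j\od_ja^2(Z_j)+2\sum_{j>k}\frac{(X_j-\beta)^2}{j^2}=o_p(x^2)+O_p(x^2/k).
\]
Here we used \eqref{small}, $|\beta|\le\rho^*x$ and $\E\widetilde X_j^2\le K^2s^2$. This proves the bound on $\|W-U'\|$.

By \eqref{doob} and \eqref{id1},
\[
\sum_j(W_{nj}-U_j')=\int(\rho-1)A\rd M-\beta+\int a\rd M^0 .
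\]
The last term is $o_p(x)$ by \eqref{small}. In case I, $\beta=0$ with probability tending to one, and the first term has predictable variation at most $\vv_1^2\int A^2r\rd\Lambda=o_p(x^2)$.

In case II, $|a(t)|\le xP(U\ne0\mid Z>t)$. So $a(Z_j)$ and $D_j$ are $o_p(x)$ for each fixed $j$, and in particular $\beta=o_p(x)$. By bounded convergence,
\[
\E\int I[r<k]A^2r\rd\Lambda=\E\sum_{j<k}D_j^2=o(x^2).
\]
The predictable variation of the first term is therefore $o_p(x^2)+O_p(x^2/k)$. In both cases Lenglart's inequality completes the proof.
\end{proof}

\end{document}
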